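\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}

\title{Dimension Reduction for Partially Observed Multiscale Processes\\ through the Moments of the Signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Papanicolaou and Spiliopoulos that the filter of a slow--fast diffusion converges to a filter of reduced dimension, for unbounded test functions of both hidden components and for any value of the parameter. The mean square distance between the two unnormalized filters is a series in the mixed moments of the two signals, and the theorem follows by dominated convergence. The argument yields convergence in every $L^p$ from $1+\eta$ moments of the test function. Two examples show that the original statement needs a deterministic correction near time zero, and that its last assertion depends on how the limiting observation is coupled to the data.
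\end{abstract}

\noindent{\bf Keywords.} filtering, homogenization, multiscale diffusions, dimension reduction, Wiener chaos.\\
{\bf Subject classifications.} 93E11, 60G35, 93C70.

\section{Introduction}

The subject of this paper is the averaging of nonlinear filters whose signal has a fast and a slow component. Fix $T<\infty$ and a parameter set $\Theta$. For $\theta\in\Theta$ and $0<\delta<1$, let the process $(X^\delta,U^\delta,Y^\delta)$, with values in $\R^m\times\R^k\times\R^n$ and defined on $(\Omega,(\F_t)_{t\le T},\PP_\theta)$, solve
\begin{equation}\label{Eq:Model}
\begin{aligned}
dY^\delta_t&=h_\theta(X^\delta_t,U^\delta_t)\,dt+dW_t,\qquad Y_0^\delta=0, &&\text{(observed)}\\
dU^\delta_t&=g_\theta(X^\delta_t,U^\delta_t)\,dt+\tau_\theta(X^\delta_t,U^\delta_t)\,dV_t, &&\text{(hidden, slow)}\\
dX^\delta_t&=\delta^{-1}b_\theta(X^\delta_t,U^\delta_t)\,dt+\delta^{-1/2}\sigma_\theta(X^\delta_t,U^\delta_t)\,dB_t, &&\text{(hidden, fast)}
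\end{aligned}
\end{equation}
where $W,V,B$ are independent $(\F_t)$-Wiener processes and the signal $(X^\delta,U^\delta)$ is independent of $W$.

When $\delta$ is small, it is much cheaper to feed the data $Y^\delta$ into the filter of an averaged model that no longer contains $X^\delta$. Theorem 4.1 of \citep{PS16} justifies this, and it is the basis of the estimation theory in that paper. Its test functions may be unbounded and may depend on the fast variable. Its filters may be computed with a parameter $\theta$ other than the value $\alpha$ that generated the data.

Filter averaging has been approached in several ways. \citet{Kushner} averages the Zakai equation and appeals to uniqueness for the limit. \citet{KLS} use convergence in total variation of the joint law of signal and observation. \citet{INPY} expand the dual backward equation and obtain the rate $\sqrt\delta$ for smooth functions of the slow variable, and \citet{BNP} treat correlated noise. To our knowledge, the only proof in the generality of \citep{PS16} is the original one. It introduces an independent copy of the signal, proves limits for exponential functionals of the pair, and carries out two separate second moment computations, with a cut-off near the terminal time. Unbounded test functions are then reached by a chain of H\"older inequalities through four probability measures.

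The proof given here rests on one identity, \eqref{Eq:Parseval}. It expresses the distance between the two unnormalized filters through the differences between the mixed moments of the two signals. The series is dominated by an exponential series, so it is enough that each moment converges, and that question does not involve the observations. The rest of the theorem comes from a bound for every $L^p$ norm of the filter by the \emph{first} moment of the test function. Like the original, the proof gives no rate.

The tools are known. The expansion of the filter in iterated integrals is in \citep{MO,Ocone}; see \citep{LMR} for the use of Wiener chaos in numerical filtering. Passing to the limit in a chaos expansion one kernel at a time is a familiar method for disordered systems \citep{CSZ}. Truncating the test function, and changing the parameter by way of the reference measure, are ideas from \citep{PS14,PS16}. Our contribution is to reduce filter averaging to this expansion, and to obtain the convergence of its kernels from the covariance inequality \eqref{Eq:Cov}.

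Section \ref{S:Formulation} lists the assumptions and what is needed about the signal. Section \ref{S:Filtering} defines the filters and expands them. Section \ref{S:Convergence} states the theorem and compares it with the original, and Section \ref{S:Examples} contains the two examples. Appendix \ref{A:Main} proves the theorem. Appendix \ref{A:Local} proves an ergodic property of the signal that \citep{PS16} uses without proof.

\section{Formulation of the problem and preliminary results}\label{S:Formulation}

We need only the following part of Condition 2.1 of \citep{PS16}.

\begin{condition}\label{C:Coeff}
For each $\theta\in\Theta$:
\begin{enumerate}
\item $\lim_{|x|\to\infty}\sup_u b_\theta(x,u)\cdot x=-\infty$.
\item $b_\theta$ and $\sigma_\theta$ are globally Lipschitz, and $\sigma_\theta\sigma_\theta^\top$ is bounded and uniformly positive definite.
\item $h_\theta$ is bounded and continuous.
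\end{enumerate}
\end{condition}

Let $X^{x,u}$ solve the frozen equation $dX_r=b_\theta(X_r,u)\,dr+\sigma_\theta(X_r,u)\,dB_r$ with $X_0=x$. Under Condition \ref{C:Coeff} this equation has a unique invariant probability measure $\mu_\theta(dx;u)$, and
\begin{equation}\label{Eq:Ergodic}
\lim_{r\to\infty}\ \sup_{|x|\le R}\big\|\mathrm{Law}(X^{x,u}_r)-\mu_\theta(\cdot\,;u)\big\|_{TV}=0\qquad\text{for every $u$ and $R$;}
\end{equation}
see \citep[Proposition 1 and Remark 2]{PV3}. We write $\bar f(u)=\int f(x,u)\,\mu_\theta(dx;u)$. The averaged model is
\begin{equation}\label{Eq:Limit}
d\bar U_t=\bar g_\theta(\bar U_t)\,dt+\Big(\overline{\tau_\theta\tau_\theta^\top}\Big)^{1/2}(\bar U_t)\,dV_t,
\qquad \bar Y_t=\int_0^t\bar h_\theta(\bar U_s)\,ds+W_t,
\end{equation}
with $\bar U$ independent of $W$.

\begin{condition}\label{C:Avg}
For each $\theta\in\Theta$, the systems \eqref{Eq:Model} and \eqref{Eq:Limit} have solutions on $[0,T]$, the laws of $X^\delta_0$ are tight, and $U^\delta$ converges in distribution to $\bar U$ in $C([0,T];\R^k)$ as $\delta\downarrow0$.
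\end{condition}

This is the classical averaging principle for the signal alone \citep{Khas,PV2}. In \citep{PS16}, conditions on $g_\theta$ and $\tau_\theta$ are imposed so that it can be quoted, and it is then taken as known. We take it as known too, and $g_\theta,\tau_\theta$ play no other role. We state the principle instead of those conditions because, as printed, they allow $g=1+u^2$, $\tau=0$, for which $U^\delta$ explodes.

Section 2 of \citep{PS16} also takes as known that, under the true parameter $\alpha$,
\begin{equation}\label{Eq:Coupling}
\sup_{t\le T}|Y^\delta_t-\bar Y_t|\longrightarrow0\quad\text{in $\PP_\alpha$-probability.}
\end{equation}
This is a property of the joint construction of $Y^\delta$ and $\bar Y$. We use it only for the one assertion that involves both processes.

We say that the signal \emph{starts in equilibrium} if the conditional law of $X_0^\delta$ given $U_0^\delta$ is $\mu_\theta(\cdot\,;U_0^\delta)$. The next lemma says that the fast variable relaxes in a time of order $\delta$. It is proved in Appendix \ref{A:Local}.

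\begin{lemma}\label{L:Local}
Assume Conditions \ref{C:Coeff} and \ref{C:Avg}, and let $f\in C_b(\R^m\times\R^k)$. Then $\bar f\in C_b(\R^k)$. If $0\le s_\delta\le t_\delta\le T$ and $(t_\delta-s_\delta)/\delta\to\infty$, then
\[
\E_\theta\big[f(X^\delta_{t_\delta},U^\delta_{t_\delta})-\bar f(U^\delta_{t_\delta})\,\big|\,\F_{s_\delta}\big]\longrightarrow0\quad\text{in }L^1(\PP_\theta).
\]
If the signal starts in equilibrium, then $\E_\theta[f(X^\delta_t,U^\delta_t)-\bar f(U^\delta_t)]\to0$ uniformly in $t\in[0,T]$.
\end{lemma}

\section{The filtering equations}\label{S:Filtering}

We regard the filters as functions of the observed path. Let $\gamma$ be Wiener measure on $C([0,T];\R^n)$, let $y$ be the coordinate process, and let $\|\cdot\|_p$ be the norm of $L^p(\gamma)$. Put $H_s=h_\theta(X^\delta_s,U^\delta_s)$ and $\bar H_s=\bar h_\theta(\bar U_s)$. Both are bounded by $c=\sup|h_\theta|$. Under the product measure $\PP_\theta\otimes\gamma$ define
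\[
Z_t=\exp\Big(\int_0^tH_s\cdot dy_s-\frac12\int_0^t|H_s|^2ds\Big),
\]
and define $\bar Z_t$ in the same way from $\bar H$. Integrating out the signal leaves the following functions of $y$:
\[
\Phi^{\delta,\theta}_t[f]=\E_\theta\big[f(X^\delta_t,U^\delta_t)Z_t\big],\quad
\bar\Phi^\theta_t[\bar f]=\E_\theta\big[\bar f(\bar U_t)\bar Z_t\big],\quad
\Pi^{\delta,\theta}_t[f]=\frac{\Phi^{\delta,\theta}_t[f]}{\Phi^{\delta,\theta}_t[1]},\quad
\bar\Pi^\theta_t[\bar f]=\frac{\bar\Phi^\theta_t[\bar f]}{\bar\Phi^\theta_t[1]}.
\]
By Girsanov's theorem, the laws of $Y^\delta$ and $\bar Y$ under $\PP_\alpha$ have densities $\Phi^{\delta,\alpha}_T[1]$ and $\bar\Phi^\alpha_T[1]$ with respect to $\gamma$. We may therefore substitute either process for $y$:
\[
\phi^{\delta,\theta}_t=\Phi^{\delta,\theta}_t(Y^\delta),\quad
\bar\phi^{\delta,\theta}_t=\bar\Phi^\theta_t(Y^\delta),\quad
\pi^{\delta,\theta}_t=\Pi^{\delta,\theta}_t(Y^\delta),\quad
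\bar\pi^{\delta,\theta}_t=\bar\Pi^\theta_t(Y^\delta),\quad
\bar\pi^\theta_t=\bar\Pi^\theta_t(\bar Y).
\]
These are the filters of \citep{PS16}, since under the reference measure used there the observation is a Wiener process independent of the signal. The Kallianpur--Striebel formula \citep[Chapter 3]{BC} says that, under $\PP_\theta$, $\pi^{\delta,\theta}_t$ is the conditional law of $(X^\delta_t,U^\delta_t)$ given $(Y^\delta_s)_{s\le t}$, and $\bar\pi^\theta_t$ is that of $\bar U_t$ given $(\bar Y_s)_{s\le t}$.

We now recall the expansion. Let $\Delta_j(t)=\{0<s_1<\dots<s_j<t\}$. For a fixed path of the signal, iterating $Z_t=1+\int_0^tZ_sH_s\cdot dy_s$ gives
\[
Z_t=1+\sum_{j\ge1}\ \sum_{a\in\{1,\dots,n\}^j}\int_{\Delta_j(t)}H^{a_1}_{s_1}\cdots H^{a_j}_{s_j}\,dy^{a_1}_{s_1}\cdots dy^{a_j}_{s_j}.
\]
The series converges in $L^2(\gamma)$ uniformly in the signal path, because the $j$-fold remainder has squared norm at most $e^{c^2T}(c^2T)^j/j!$. For bounded $f$ we may thus multiply by $f(X^\delta_t,U^\delta_t)$ and apply $\E_\theta$ term by term, and likewise for $\bar Z_t$. This expands $\Phi^{\delta,\theta}_t[f]$ and $\bar\Phi^\theta_t[\bar f]$ in iterated integrals whose kernels are the mixed moments
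\[
M^\delta_{t,a}(s)=\E_\theta\big[f(X^\delta_t,U^\delta_t)H^{a_1}_{s_1}\cdots H^{a_j}_{s_j}\big],\qquad
\bar M_{t,a}(s)=\E_\theta\big[\bar f(\bar U_t)\bar H^{a_1}_{s_1}\cdots\bar H^{a_j}_{s_j}\big].
\]
The constant terms differ by the number
\begin{equation}\label{Eq:Beta}
\beta^\delta_t[f]=\E_\theta f(X^\delta_t,U^\delta_t)-\E_\theta\bar f(\bar U_t).
\end{equation}
Iterated integrals with different multi-indices are orthogonal, so It\^o's isometry gives
\begin{equation}\label{Eq:Parseval}
\big\|\Phi^{\delta,\theta}_t[f]-\bar\Phi^\theta_t[\bar f]-\beta^\delta_t[f]\big\|_2^2
=\sum_{j\ge1}\ \sum_{a\in\{1,\dots,n\}^j}\int_{\Delta_j(t)}\big|M^\delta_{t,a}(s)-\bar M_{t,a}(s)\big|^2ds.
\end{equation}

\section{Convergence of the filters}\label{S:Convergence}

Our test functions form the class
\[
\mathcal A^\theta=\Big\{f\in C(\R^m\times\R^k):\ \sup_{\delta\in(0,1)}\sup_{t\le T}\E_\theta|f(X^\delta_t,U^\delta_t)|^{1+\eta}<\infty\text{ for some }\eta>0\Big\}.
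\]
It contains $C_b$ and the classes $\mathcal A^\theta_\eta$ of \citep{PS16}, which require $2+\eta$ moments. We will see in \eqref{Eq:LimitMoment} that $\bar f(\bar U_t)$ is well defined and integrable for $f\in\mathcal A^\theta$, so \eqref{Eq:Beta} still makes sense.

\begin{theorem}\label{T:Main}
Assume Conditions \ref{C:Coeff} and \ref{C:Avg}. Let $\alpha,\theta\in\Theta$, $f\in\mathcal A^\theta$ and $1\le p<\infty$. As $\delta\downarrow0$:
\begin{enumerate}
\item $\displaystyle\sup_{t\in[0,T]}\E_\alpha\big|\phi^{\delta,\theta}_t[f]-\bar\phi^{\delta,\theta}_t[\bar f]-\beta^\delta_t[f]\big|^p\to0$.
\item $\displaystyle\sup_{t\in[0,T]}\E_\alpha\big|\pi^{\delta,\theta}_t[f]-\bar\pi^{\delta,\theta}_t[\bar f]-\beta^\delta_t[f]\big|^p\to0$.
\item If \eqref{Eq:Coupling} holds, then $\displaystyle\sup_{t\in[0,T]}\E_\alpha\big|\bar\pi^{\delta,\theta}_t[\bar f]-\bar\pi^\theta_t[\bar f]\big|^p\to0$.
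\item $\displaystyle\sup_{t\in[\epsilon_\delta,T]}|\beta^\delta_t[f]|\to0$ whenever $\epsilon_\delta/\delta\to\infty$. One may take $\epsilon_\delta=0$ if $f$ does not depend on $x$, or if the signal starts in equilibrium under $\PP_\theta$.
\end{enumerate}
\end{theorem}

Theorem 4.1 of \citep{PS16} asserts part 1 in probability for $f\in C_b$, and parts 2 and 3 with $p=2$ for $f\in\mathcal A^\theta_\eta$, all without the term $\beta^\delta_t[f]$. This term is deterministic, so it can be dropped from parts 1 and 2 if and only if it tends to zero uniformly. Theorem \ref{T:Main} therefore gives the first two original assertions in every case in which they are true. By part 4 they always hold outside an initial layer, in particular uniformly on $[t_0,T]$ for every $t_0>0$, and they hold on all of $[0,T]$ in the two cases named there. In general they fail at $t=0$; see Section \ref{SS:Ex1}. The layer does not affect the time-integrated limits used for estimation in \citep{PS16}. For models with no slow hidden variable, the same correction is built into the reduced filter of \citep{PS14}.

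Part 3 can fail without \eqref{Eq:Coupling}; see Section \ref{SS:Ex2}. A coupling that satisfies \eqref{Eq:Coupling} always exists. Indeed, Lemma \ref{L:Core} with $f=1$, $\theta=\alpha$ and $t=T$ shows that the law of $Y^\delta$ converges to that of $\bar Y$ in total variation.

Appendix \ref{A:Main} contains the proof of the theorem.

\section{Examples}\label{S:Examples}

Both examples use the scalar model
\begin{equation}\label{Eq:Example}
\begin{aligned}
dY^\delta_t&=\tanh(U^\delta_t)\,dt+dW_t, &&\text{(observed)}\\
dU^\delta_t&=\tanh(X^\delta_t)\,dV_t, &&\text{(hidden)}\\
dX^\delta_t&=-\delta^{-1}\tanh(X^\delta_t)\,dt+\delta^{-1/2}dB_t, &&\text{(hidden)}
\end{aligned}
\end{equation}
started from the origin. Nothing depends on the parameter, so we omit it. The coefficients satisfy all of Condition 2.1 of \citep{PS16}. The invariant measure is $\mu(dx)=\frac12\cosh^{-2}(x)\,dx$, and \eqref{Eq:Limit} gives $\bar U=V/\sqrt3$.

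\subsection{Example 1: the initial layer}\label{SS:Ex1}
Take $f(x,u)=\tanh^2x$, so that $\bar f=1/3$. For every $\delta$ we have $\phi^\delta_0[f]=\pi^\delta_0[f]=0$, whereas $\bar\phi^\delta_0[\bar f]=\bar\pi^\delta_0[\bar f]=1/3$. Hence $\beta^\delta_t[f]$ cannot be omitted from a statement that is uniform on $[0,T]$.

\subsection{Example 2: the coupling}\label{SS:Ex2}
Take $f(x,u)=\tanh u$ and $t>0$, and build $\bar Y$ from the same $V$ and $W$ as in \eqref{Eq:Example}. Put $G=\tanh\bar U_t$. The substitution $(B,V)\mapsto(-B,-V)$ preserves the law of the noise, leaves $U^\delta$ and $Y^\delta$ unchanged, and changes the sign of $G$. So $\E[\bar\pi^\delta_t[\bar f]\,G]=0$. Since $\bar\pi_t[\bar f]$ is a conditional expectation of $G$, it follows that
\[
\E\big[(\bar\pi_t[\bar f]-\bar\pi^\delta_t[\bar f])\,G\big]=\E\big[\bar\pi_t[\bar f]^2\big]\qquad\text{for every }\delta.
\]
The right side is positive. Indeed, $\E[G\,|\,\bar U_s]$ has the sign of $\bar U_s$, and therefore
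\[
\E\big[\bar Y_t\,\bar\pi_t[\bar f]\big]=\E[\bar Y_tG]=\int_0^t\E[G\tanh\bar U_s]\,ds>0.
\]
For this coupling the conclusion of part 3 is false, and consequently so is \eqref{Eq:Coupling}.

\appendix

\section{Proof of Theorem \ref{T:Main}}\label{A:Main}

We drop $\theta$ from the notation, so that $\E=\E_\theta$, and we write
\[
S^\delta_t=(X^\delta_t,U^\delta_t),\qquad D^\delta_t[f]=\Phi^\delta_t[f]-\bar\Phi_t[\bar f]-\beta^\delta_t[f].
\]
Since $[0,T]$ is compact, a quantity tends to zero uniformly in time as soon as it does so along every sequence $\delta\downarrow0$ and every convergent sequence of times $t_\delta$. The first lemma contains all of the averaging.

\begin{lemma}\label{L:Core}
If $f\in C_b(\R^m\times\R^k)$, then $\sup_{t\le T}\|D^\delta_t[f]\|_2\to0$.
\end{lemma}

\begin{proof}
Let $t_\delta\to t$. The kernels in \eqref{Eq:Parseval} are bounded by $\sup|f|\,c^j$, so the $j$th term of the series is at most $4\sup|f|^2(nc^2T)^j/j!$. By dominated convergence it suffices to show, for each fixed $j$ and $a$, that
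\[
\int_{\Delta_j(t_\delta)}\big|M^\delta_{t_\delta,a}(s)-\bar M_{t_\delta,a}(s)\big|\,ds\longrightarrow0.
\]
The integrand is bounded, so we may assume $t>0$ and integrate only over $\Delta_j(t')$, for an arbitrary fixed $t'<t$. We turn $M^\delta_{t_\delta,a}$ into $\bar M_{t_\delta,a}$ by three replacements.

First, the product $H^{a_1}_{s_1}\cdots H^{a_j}_{s_j}$ is bounded and $\F_{t'}$-measurable. By Lemma \ref{L:Local}, replacing $f(S^\delta_{t_\delta})$ with $\bar f(U^\delta_{t_\delta})$ changes the kernel by $o(1)$, uniformly in $s$.

Second, let $\zeta_r$ be any one coordinate of $h(S^\delta_r)-\bar h(U^\delta_r)$. For a random variable $\Psi$ with $|\Psi|\le1$, let $e(r)$ be the sign of $\E[\Psi\zeta_r]$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Eq:Cov}
\Big(\int_0^T\big|\E[\Psi\zeta_r]\big|\,dr\Big)^2=\Big(\E\Big[\Psi\int_0^Te(r)\zeta_r\,dr\Big]\Big)^2\le\int_0^T\!\!\int_0^T\big|\E[\zeta_r\zeta_{r'}]\big|\,dr\,dr'.
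\end{equation}
The right side does not depend on $\Psi$. It tends to zero by bounded convergence, since Lemma \ref{L:Local} gives $\E[\zeta_r\zeta_{r'}]\to0$ for $r\ne r'$. Now replace the factors $h^{a_i}(S^\delta_{s_i})$ with $\bar h^{a_i}(U^\delta_{s_i})$, one at a time. At the $i$th step, hold the other times fixed, let $\Psi$ be the product of all the other factors divided by its bound, and integrate in $s_i$ first. By \eqref{Eq:Cov}, each step changes the kernel by $o(1)$ in $L^1(\Delta_j(t'))$.

Third, we are left with $\E[\bar f(U^\delta_{t_\delta})\prod_i\bar h^{a_i}(U^\delta_{s_i})]$. The functions $\bar f$ and $\bar h$ are bounded and continuous, so by Condition \ref{C:Avg} this converges boundedly to $\bar M_{t,a}(s)$. So does $\bar M_{t_\delta,a}(s)$, because $\bar U$ has continuous paths.
\end{proof}

\begin{lemma}\label{L:Bounds}
For $1\le p<\infty$ there is a constant $C$, independent of $t$, $\delta$ and $f$, such that
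\[
\|\Phi^\delta_t[f]\|_p\le C\,\E|f(S^\delta_t)|,\qquad
\|\bar\Phi_t[\bar f]\|_p\le C\,\E|\bar f(\bar U_t)|,\qquad
\|1/\Phi^\delta_t[1]\|_p+\|1/\bar\Phi_t[1]\|_p\le C,
\]
and such that every measurable function $F$ of the path satisfies
\begin{equation}\label{Eq:Transfer}
\E_\alpha|F(Y^\delta)|^p+\E_\alpha|F(\bar Y)|^p\le C\,\|F\|_{2p}^p.
\end{equation}
\end{lemma}

\begin{proof}
For a fixed signal path, $\int_0^tH_s\cdot dy_s$ is Gaussian with variance $v\le c^2T$, so $\int Z_t^q\,d\gamma=e^{q(q-1)v/2}$ for all real $q$. The bounds for $\Phi^\delta_t$ follow from Minkowski's integral inequality, together with Jensen's inequality $1/\E Z_t\le\E Z_t^{-1}$. The same argument applies to $\bar\Phi_t$. Taking $\theta=\alpha$ shows that the densities of $Y^\delta$ and $\bar Y$ are bounded in $L^2(\gamma)$, and then \eqref{Eq:Transfer} is the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
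\emph{Part 4 for bounded $f$.} Write
\[
\beta^\delta_t[f]=\E\big[f(S^\delta_t)-\bar f(U^\delta_t)\big]+\big(\E\bar f(U^\delta_t)-\E\bar f(\bar U_t)\big).
\]
The second term tends to zero uniformly on $[0,T]$ by Condition \ref{C:Avg}. The first vanishes if $f$ does not depend on $x$, and Lemma \ref{L:Local} covers the other two cases.

\emph{Unbounded $f$.} Let $\Lambda=\sup_{\delta,t}\E|f(S^\delta_t)|^{1+\eta}<\infty$ and $G_N=|f|^{1+\eta}\wedge N$. Part 4 for $G_N$ gives $\E\bar G_N(\bar U_t)\le\Lambda$ for $t>0$, and by continuity also for $t=0$. Letting $N\to\infty$,
\begin{equation}\label{Eq:LimitMoment}
\sup_{t\le T}\E\int|f(x,\bar U_t)|^{1+\eta}\mu(dx;\bar U_t)\le\Lambda.
\end{equation}
If $f_N$ is $f$ truncated at $\pm N$, then both $\E|(f-f_N)(S^\delta_t)|$ and $\E|(\bar f-\overline{f_N})(\bar U_t)|$ are at most $\Lambda N^{-\eta}$. By Lemma \ref{L:Bounds}, replacing $f$ with $f_N$ changes $\Phi^\delta_t[f]$, $\bar\Phi_t[\bar f]$ and $\beta^\delta_t[f]$ by $O(N^{-\eta})$ in $L^2(\gamma)$, uniformly in $t$ and $\delta$. Hence part 4 and Lemma \ref{L:Core} hold for all $f\in\mathcal A^\theta$.

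\emph{Parts 1 and 2.} Since $\beta^\delta_t[1]=0$,
\begin{equation}\label{Eq:Ratio}
\Pi^\delta_t[f]-\bar\Pi_t[\bar f]-\beta^\delta_t[f]
=\frac{D^\delta_t[f]-\bar\Pi_t[\bar f]\,D^\delta_t[1]+\beta^\delta_t[f]\,(1-\Phi^\delta_t[1])}{\Phi^\delta_t[1]}.
\end{equation}
We know that $D^\delta_t[f]$ and $D^\delta_t[1]$ tend to zero in $L^2(\gamma)$, uniformly in $t$. So does $\beta^\delta_t[f](1-\Phi^\delta_t[1])$: for $t$ bounded away from $0$ use part 4, and for small $t$ use the boundedness of $\beta^\delta_t[f]$ and the estimate $\|1-\Phi^\delta_t[1]\|_2^2\le\E\|1-Z_t\|_2^2\le e^{c^2t}-1$. By Lemma \ref{L:Bounds}, these three quantities, as well as $\bar\Pi_t[\bar f]$ and $1/\Phi^\delta_t[1]$, are bounded in $L^q(\gamma)$ for every $q<\infty$, uniformly in $t$ and $\delta$. By H\"older's inequality, $D^\delta_t[f]$ and \eqref{Eq:Ratio} therefore tend to zero in $L^{2p}(\gamma)$, uniformly in $t$. Now apply \eqref{Eq:Transfer}.

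\emph{Part 3.} The linear maps $F\mapsto F(Y^\delta)-F(\bar Y)$ from $L^{2p}(\gamma)$ to $L^p(\PP_\alpha)$ are uniformly bounded, by \eqref{Eq:Transfer}. By \eqref{Eq:Coupling} they tend to zero on the dense set of bounded continuous $F$. They therefore tend to zero uniformly on compact sets, and it remains to check that $t\mapsto\bar\Pi_t[\bar f]$ is continuous in $L^{2p}(\gamma)$.

For bounded $f$, the process $\bar f(\bar U_t)\bar Z_t$ has continuous paths and bounded fourth moments, so $t\mapsto\bar\Phi_t[\bar f]$ is continuous in $L^2(\gamma)$. The uniform approximation by $f_N$ extends this to $f\in\mathcal A^\theta$. Thus $t\mapsto\bar\Pi_t[\bar f]$ is continuous in $\gamma$-probability. Being bounded in every $L^q(\gamma)$, it is continuous in $L^{2p}(\gamma)$.
\end{proof}

\section{Proof of Lemma \ref{L:Local}}\label{A:Local}

This appendix concerns the signal only. We follow the freezing argument of \citet{Khas}. It needs tightness of the fast variable, which we get from a time-weighted Lyapunov function, a standard device under weak recurrence conditions (compare \citep{Ver}).

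\begin{lemma}\label{L:Tight}
There is a constant $C$ such that $\E[\,|X^\delta_t|^2\,|\,\F_0]\le|X^\delta_0|^2+C$ for all $\delta,t$, and $\E|X^{x,u}_r|^2\le|x|^2+C$ for all $x,u,r$. In particular, the family $\{X^\delta_t\}_{\delta,t}$ is tight.
\end{lemma}

\begin{proof}
Let $A(x,u)=2b(x,u)\cdot x+|\sigma(x,u)|^2$, where $|\sigma|^2=\mathrm{tr}\,\sigma\sigma^\top$. Then $A\to-\infty$ as $|x|\to\infty$, uniformly in $u$. Moreover $A$ is bounded above, because $b$ is Lipschitz and $b\cdot x\le0$ on a large sphere, which forces $b(0,\cdot)$ to be bounded.

For $v\ge1$ and $\ell\ge0$ put $w(\ell,v)=v^3/(v+\ell)^2$ and $\kappa=v^2/(v+\ell)^2$. Differentiation gives
\[
-\partial_\ell w\le2\kappa,\qquad\kappa\le\partial_vw\le3\kappa,\qquad0\le v\,\partial_v^2w\le6\kappa.
\]
Fix $t$, and take $\ell=(t-s)/\delta$ and $v=1+|X^\delta_s|^2$ for $s\in[0,t]$. By It\^o's formula the drift of $w(\ell,v)$ is
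\[
\delta^{-1}\big(-\partial_\ell w+A\,\partial_vw+2|\sigma^\top X^\delta_s|^2\partial_v^2w\big)\le\delta^{-1}\kappa\,\big(2+\max(A,3A)+12\sup|\sigma|^2\big).
\]
This is negative when $X^\delta_s$ lies outside a fixed ball. Inside the ball it is at most $C\delta^{-1}(1+\ell)^{-2}$, whose integral over $s\in[0,t]$ is at most $C$. Since $w(0,v)=v$ and $0\le w(\ell,v)\le v$, localization and Fatou's lemma give the first bound. The second is the same computation with $\delta=1$ and $u$ constant.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Local}]
Put $Q_rf(x,u)=\E f(X^{x,u}_r,u)$. The coefficients are Lipschitz, so $Q_r$ maps $C_b$ into $C_b$. By Lemma \ref{L:Tight} and \eqref{Eq:Ergodic}, the measures $\mu(\cdot\,;u)$ have uniformly bounded second moments. If $u_i\to u$, we may pass to the limit in the invariance identity along any weakly convergent subsequence of $\mu(\cdot\,;u_i)$. The limit is invariant for the equation frozen at $u$, so it equals $\mu(\cdot\,;u)$. Hence $\bar f$ is continuous.

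For the main assertion we may assume $t_\delta\to t$. Fix $L$ and let $r_\delta=t_\delta-L\delta$, so that $r_\delta\ge s_\delta$ for small $\delta$. On $[r_\delta,t_\delta]$, let $\hat X$ solve the fast equation in \eqref{Eq:Model} with the slow variable held at $U^\delta_{r_\delta}$, starting from $X^\delta_{r_\delta}$. Let $\rho$ be the first time after $r_\delta$ at which $|U^\delta-U^\delta_{r_\delta}|$ reaches $\varepsilon$. The interval has length $L$ on the fast time scale, so Gronwall's inequality gives
\[
\E|X^\delta_{t_\delta\wedge\rho}-\hat X_{t_\delta\wedge\rho}|^2\le C_L\,\varepsilon^2.
\]
Also $\PP(\rho\le t_\delta)\to0$, by tightness of $U^\delta$ in $C([0,T];\R^k)$. As $\varepsilon$ is arbitrary, $S^\delta_{t_\delta}-(\hat X_{t_\delta},U^\delta_{r_\delta})\to0$ in probability. The variables $S^\delta_{t_\delta}$ are tight and $f-\bar f$ is bounded and continuous. Therefore
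\begin{equation}\label{Eq:Freeze}
\E\big[f(S^\delta_{t_\delta})-\bar f(U^\delta_{t_\delta})\,\big|\,\F_{r_\delta}\big]=Q_Lf(S^\delta_{r_\delta})-\bar f(U^\delta_{r_\delta})+o(1)\quad\text{in }L^1.
\end{equation}
The function $\omega_{L,R}(u)=\sup_{|x|\le R}|Q_Lf(x,u)-\bar f(u)|$ is continuous and at most $2\sup|f|$. By Jensen's inequality and Condition \ref{C:Avg},
\[
\limsup_{\delta\downarrow0}\E\Big|\E\big[f(S^\delta_{t_\delta})-\bar f(U^\delta_{t_\delta})\,\big|\,\F_{s_\delta}\big]\Big|
\le\E\,\omega_{L,R}(\bar U_t)+2\sup|f|\,\sup_{\delta,r}\PP(|X^\delta_r|>R).
\]
Let $L\to\infty$, using \eqref{Eq:Ergodic} and bounded convergence, and then $R\to\infty$, using Lemma \ref{L:Tight}. The right side tends to zero.

Finally, suppose that the signal starts in equilibrium. After passing to a subsequence, the only case not yet covered is that of bounded $t_\delta/\delta$. Then \eqref{Eq:Freeze} holds by the same argument with $r_\delta=0$ and $L=t_\delta/\delta$, and $\E[Q_Lf(S^\delta_0)-\bar f(U^\delta_0)]=0$ by invariance.
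\end{proof}

\begin{thebibliography}{99}

\bibitem[Bain and Crisan(2009)]{BC}
Bain, A. and Crisan, D. (2009).
\newblock {\em Fundamentals of Stochastic Filtering}. Springer, New York.

\bibitem[Beeson et~al.(2020)]{BNP}
Beeson, R., Namachchivaya, N.~S., and Perkowski, N. (2020).
\newblock Approximation of the filter equation for multiple timescale, correlated, nonlinear systems. arXiv:2010.16401.

\bibitem[Caravenna et~al.(2017)]{CSZ}
Caravenna, F., Sun, R., and Zygouras, N. (2017).
\newblock Polynomial chaos and scaling limits of disordered systems. {\em Journal of the European Mathematical Society}, 19(1):1--65.

\bibitem[Imkeller et~al.(2013)]{INPY}
Imkeller, P., Namachchivaya, N.~S., Perkowski, N., and Yeong, H.~C. (2013).
\newblock Dimensional reduction in nonlinear filtering: a homogenization approach. {\em Annals of Applied Probability}, 23(6):2290--2326.

\bibitem[Khasminskii(1968)]{Khas}
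Khasminskii, R.~Z. (1968).
\newblock On the principle of averaging for It\^o's stochastic differential equations (in Russian). {\em Kybernetika}, 4:260--279.

\bibitem[Kleptsina et~al.(1997)]{KLS}
Kleptsina, M.~L., Liptser, R.~Sh., and Serebrovski, A.~P. (1997).
\newblock Nonlinear filtering problem with contamination. {\em Annals of Applied Probability}, 7(4):917--934.

\bibitem[Kushner(1990)]{Kushner}
Kushner, H.~J. (1990).
\newblock {\em Weak Convergence Methods and Singularly Perturbed Stochastic Control and Filtering Problems}. Birkh\"auser, Boston.

\bibitem[Lototsky et~al.(1997)]{LMR}
Lototsky, S., Mikulevicius, R., and Rozovskii, B.~L. (1997).
\newblock Nonlinear filtering revisited: a spectral approach. {\em SIAM Journal on Control and Optimization}, 35(2):435--461.

\bibitem[Mitter and Ocone(1979)]{MO}
Mitter, S.~K. and Ocone, D. (1979).
\newblock Multiple integral expansions for nonlinear filtering. In {\em Proceedings of the 18th IEEE Conference on Decision and Control}.

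\bibitem[Ocone(1983)]{Ocone}
Ocone, D. (1983).
\newblock Multiple integral expansions for nonlinear filtering. {\em Stochastics}, 10(1):1--30.

\bibitem[Papanicolaou and Spiliopoulos(2014)]{PS14}
Papanicolaou, A. and Spiliopoulos, K. (2014).
\newblock Filtering the maximum likelihood for multiscale problems. {\em Multiscale Modeling and Simulation}, 12(3):1193--1229.

\bibitem[Papanicolaou and Spiliopoulos(2016)]{PS16}
Papanicolaou, A. and Spiliopoulos, K. (2016).
\newblock Dimension reduction in statistical estimation of partially observed multiscale processes. arXiv:1607.06158.

\bibitem[Pardoux and Veretennikov(2003)]{PV2}
Pardoux, E. and Veretennikov, A.~Yu. (2003).
\newblock On Poisson equation and diffusion approximation 2. {\em Annals of Probability}, 31(3):1166--1192.

\bibitem[Pardoux and Veretennikov(2005)]{PV3}
Pardoux, E. and Veretennikov, A.~Yu. (2005).
\newblock On the Poisson equation and diffusion approximation 3. {\em Annals of Probability}, 33(3):1111--1133.

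\bibitem[Veretennikov(1997)]{Ver}
Veretennikov, A.~Yu. (1997).
\newblock On polynomial mixing bounds for stochastic differential equations. {\em Stochastic Processes and their Applications}, 70(1):115--127.

\end{thebibliography}

\end{document}
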